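\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The Minimum Error of Unbiased Estimation\\ for Finite Rate of Innovation Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Haim, Michaeli and Eldar showed that an unbiased estimator of a $K$-parameter signal in continuous-time white noise has mean-squared error at least $K\sigma^2$. We determine the true minimum when the signal lies in a union of subspaces. It equals $K\sigma^2$ only if the model spans a $K$-dimensional space, and it is finite only if the model spans a finite-dimensional one. In particular, a stream of time-limited pulses admits no unbiased estimator with finite error. For a single pulse of any shape, we give the minimum in closed form. For $L$ bandlimited pulses with $N$ Fourier coefficients, we prove a sharp threshold. The minimum tends to $2L\sigma^2$ when $\delta^2/\sigma^2\ge(1+\varepsilon)\log N$ and grows as a power of $N$ when $\delta^2/\sigma^2\le(1-\varepsilon)\log N$, where $\delta$ is the distance to the streams of $L-1$ pulses with complex parameters. No assumption is made on the separation of the pulses or on their amplitudes.
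\end{abstract}

\section{Introduction}

A signal has a finite rate of innovation (FRI) when each of its finite segments is determined by finitely many parameters \cite{vetterli}. The standard example is a stream of $L$ pulses of known shape, with $2L$ unknown delays and amplitudes. Without noise, such a signal can be recovered from about as many samples as it has parameters. With noise, one asks instead how small the mean-squared error (MSE) can be.

Ben-Haim, Michaeli and Eldar \cite{bme} studied this question when the whole noisy waveform is observed. Their main result \cite[Th.~2]{bme} is a Cram\'er--Rao bound (CRB): every unbiased estimator of a $K$-parameter signal in white noise of level $\sigma$ satisfies
\begin{equation}\label{eq:crb}
\mathrm{MSE}\ge K\sigma^2 .
\end{equation}
They showed that \eqref{eq:crb} is attained when the signal class is a subspace. For nonlinear classes, it is natural to ask whether \eqref{eq:crb} can be attained or even approached. This amounts to evaluating the Barankin bound \cite{barankin}, which is the smallest MSE at a given signal among all unbiased estimators.

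The CRB has since been extended to arbitrary constraint sets \cite{do}, where it still equals $K\sigma^2$ at regular points. It has also been corrected by curvature terms built from finitely many derivatives \cite{krishnan}. The work closest to ours concerns sparse vectors, which form a finite union of finite-dimensional subspaces \cite{jung11,schmutzhard,jung13}. Using reproducing kernels, Schmutzhard et al.\ \cite{schmutzhard} added to the CRB a term which decays exponentially with the signal-to-noise ratio (SNR). Jung et al.\ \cite{jung13} computed the Barankin bound for a directly observed sparse vector. Our lower bounds carry the mechanism of \cite{schmutzhard} over to continuous families of subspaces. For estimating a delay, rather than the waveform, Barankin bounds go back to Swerling \cite{swerling}, whose use of Fourier analysis we follow. Unbiased estimators are known not to exist in some other settings, such as periodic parameters \cite{todros}, compact constraint sets \cite{somekh} and nonparametric classes \cite{derumigny}. Here the parameter has finite dimension, the estimate is unconstrained, and unbiasedness may be required in an arbitrarily small open set.

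Our first goal is to replace \eqref{eq:crb} by the optimal bound for unions of subspaces. For many common FRI models this bound turns out to be infinite. Our second goal is to find the SNR at which \eqref{eq:crb} becomes accurate for bandlimited pulse streams. The main difficulty there is to construct estimators which are exactly unbiased and nearly efficient, however close the pulses are.

Section~\ref{se:def} defines the problem and Section~\ref{se:summary} summarizes the results. Section~\ref{se:math} recasts unbiased estimation as an interpolation problem. Unions of subspaces are treated in Section~\ref{se:union} and pulse streams in Section~\ref{se:app}. The longer proofs are given in the appendices.

\section{Definitions}\label{se:def}

\subsection{Notation}

Let $\HH$ be the real space $L_2[0,1]$, with norm $\|\cdot\|$. A subscript $\CC$ denotes complexification. For vectors, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual norms. For a matrix $A$, we write $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values, and $\adj A$ for the adjugate. All projections are orthogonal, and logarithms are natural.

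\subsection{Setting}

As in \cite{bme}, we observe $y=x+w$ on $[0,1]$. Here $w$ is white Gaussian noise, so that $\langle w,v\rangle$ has variance $\sigma^2\|v\|^2$. The signal belongs to $\XX=\{h_\theta:\theta\in\Theta\}\subset\HH$, where $\Theta\subset\RR^K$ is open. We fix a nonzero signal $x_0=h_{\theta_0}$ at which $\partial h_\theta/\partial\theta$ exists and has rank $K$, and denote the range of this derivative by $\TT$. Let $\MM$ be the closed linear span of $\XX$, and put
\[
M=\dim\MM\le\infty,\qquad \lambda=\|x_0\|^2/\sigma^2 .
\]
An estimator $\hat x$ is unbiased if $\EE_x\hat x=x$ for all $x\in\XX$. We study
\[
B(x_0)=\inf\big\{\EE_{x_0}\|\hat x-x_0\|^2:\ \hat x\text{ unbiased}\big\},
\]
with $\inf\emptyset=\infty$. By definition, this is the largest number which can replace $K\sigma^2$ in \eqref{eq:crb} at $x_0$. The ratio $B(x_0)/\sigma^2$ is unchanged when signals and noise are scaled together.

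\subsection{Types of Signals}

We call the model a \emph{union of subspaces} if $\theta=(a,\alpha)$ and $h_\theta=\sum_i a_i\,g_i(\alpha)$ for some functions $g_i(\alpha)\in\HH$. This includes the single-burst, periodic, semi-periodic and multiband models of \cite{bme}. Our main example is the \emph{pulse stream}
\begin{equation}\label{eq:stream}
x(t)=\sum_{\ell=1}^L a_\ell\, g(t-t_\ell),
\end{equation}
where $g$ is real and $1$-periodic, with Fourier coefficients $\tilde g_k$. The amplitudes are real and nonzero, the delays are distinct modulo $1$, and $K=2L$.

\section{Summary of Main Results}\label{se:summary}

\subsection{Continuous-Time Bound}

For every union of subspaces, Theorem~\ref{th:union} gives an exact series for $B(x_0)$, together with the bounds
\[
K+(M-K)e^{-\lambda}\le B(x_0)/\sigma^2\le M .
\]
In \cite{bme}, the condition $M<\infty$ decides whether finitely many samples retain all of the information in $y$. We find that the same condition decides whether an unbiased estimator with finite MSE exists at all.

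\subsection{Pulse Streams}

For one pulse, Theorem~\ref{th:single} expresses $B(x_0)$ through convolution powers of the energy spectrum. For $L$ bandlimited pulses, Theorem~\ref{th:main} shows that the CRB becomes accurate at a sharp threshold, $\delta^2/\sigma^2=\log N$. When the pulses are well separated, $\delta^2$ is asymptotic to the energy of the weakest pulse (Proposition~\ref{pr:sep}). The threshold requires the spectrum to be of comparable size across the band, and Corollary~\ref{co:shape} shows that this requirement cannot be dropped.

\section{Mathematical Prerequisites: Mean Functions}\label{se:math}

A homogeneous polynomial of degree $d$ on $\HH_\CC$ is a map $F_d(e)=A_d\,e^{\otimes d}$, where $A_d$ is a Hilbert--Schmidt operator from symmetric $d$-tensors to a Hilbert space. Let $|F_d|$ be the Hilbert--Schmidt norm of $A_d$. Since symmetrization is a projection, $|fF_d|\le|f|\,|F_d|$ for every scalar homogeneous polynomial $f$. Also, $|\Lambda F_d|\le\|\Lambda\|\,|F_d|$ for every bounded operator $\Lambda$. For $F=\sum_{d\ge0}F_d$, define
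\[
\|F\|_\sigma^2=\sum_{d\ge0}d!\,\sigma^{2d}|F_d|^2 .
\]
If this is finite, then $F$ is entire, by the Cauchy--Schwarz inequality. We call $F:\HH_\CC\to\HH_\CC$ \emph{admissible} if $\|F\|_\sigma<\infty$ and $F(e)=e$ for all $e\in\XX-x_0$.

The following is the Gaussian case of the known reproducing-kernel description of the Barankin bound; see \cite{jung13} and its references.

\begin{lemma}\label{le:fock}
$B(x_0)=\inf\{\|F\|_\sigma^2:F\text{ admissible}\}$.
\end{lemma}

\begin{proof}
We use the Wiener chaos expansion \cite{janson}. Let $I_d$ be the $d$-fold Wiener integral with respect to $(y-x_0)/\sigma$. The estimators with finite MSE at $x_0$ are exactly the series $\hat x=x_0+\sum_d\sigma^dI_d(A_d)$ with real $A_d$ and $\sum_dd!\,\sigma^{2d}|F_d|^2<\infty$, and this sum is the MSE. The likelihood ratio of $x_0+e$ to $x_0$ is $\sum_dI_d(e^{\otimes d})/(d!\,\sigma^d)$. Hence $\EE_{x_0+e}\hat x=x_0+F(e)$. Allowing complex $A_d$ changes nothing, since taking real parts preserves admissibility and does not increase the norm.
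\end{proof}

The CRB uses the derivative of $F$ at the origin. We will also use its derivative at a second point.

\begin{lemma}\label{le:lower}
Let $e_*\in\MM_\CC$, and suppose that every admissible $F$ satisfies $F'(e_*)v=v$ for all $v\in\MM$. Then
\[
B(x_0)/\sigma^2\ge K+(M-K-1)\,e^{-\|e_*\|^2/\sigma^2}.
\]
If $e_*\in\TT_\CC$, then $M-K-1$ can be replaced by $M-K$.
\end{lemma}

\begin{proof}
Take $\sigma=1$. If $v$ is a unit vector orthogonal to $e$, the symmetrization of $v\otimes e^{\otimes(d-1)}$ has squared norm $\|e\|^{2(d-1)}/d$. By the Cauchy--Schwarz inequality, every scalar $f$ therefore satisfies
\begin{equation}\label{eq:deriv}
|f'(e)v|^2\le e^{\|e\|^2}\|f\|_\sigma^2 .
\end{equation}
Let $F$ be admissible and put $f_v=\langle F,v\rangle$. Differentiating along $\XX$ gives $F'(0)v=v$ on $\TT$. Thus \eqref{eq:deriv} with $e=0$ yields $\|f_v\|_\sigma^2\ge1$ for unit vectors $v\in\TT$. For a unit vector $v\in\MM_\CC$ orthogonal to both $\TT$ and $e_*$, it yields $\|f_v\|_\sigma^2\ge e^{-\|e_*\|^2}$. Sum these inequalities over orthonormal bases of the two subspaces.
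\end{proof}

\section{The Optimal Bound for Continuous-Time Measurements}\label{se:union}

Let $P_d$ be the projection of $\HH_\CC^{\otimes d}$ onto the closed span of $\{x^{\otimes d}:x\in\XX\}$. Let $u=x_0/\|x_0\|$, and let $\{v_k\}$ be any orthonormal basis of $\HH_\CC$. Define
\[
\tau_{d+1}=\sum_k\big\|P_{d+1}(v_k\otimes u^{\otimes d})\big\|^2,\qquad d\ge0 .
\]
These numbers depend on neither the basis nor the noise level.

\begin{theorem}\label{th:union}
For every union of subspaces and every $\sigma>0$,
\begin{equation}\label{eq:exact}
\frac{B(x_0)}{\sigma^2}=\sum_{d\ge0}\frac{e^{-\lambda}\lambda^d}{d!}\,(d+1)\,\tau_{d+1}-\lambda,
\end{equation}
and
\begin{equation}\label{eq:sandwich}
K+(M-K)e^{-\lambda}\le \frac{B(x_0)}{\sigma^2}\le M .
\end{equation}
In particular, $B(x_0)=K\sigma^2$ if and only if $M=K$, and $B(x_0)<\infty$ if and only if $M<\infty$.
\end{theorem}

\begin{proof}
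Take $\sigma=1$, and let $F$ be admissible and $x\in\XX$. Since $\Theta$ is open, $cx\in\XX$ for all real $c$ near $1$. The identity $F(cx-x_0)=cx-x_0$ then holds for all $c\in\CC$, because both sides are entire in $c$. Differentiating at $c=0$ gives $F'(-x_0)x=x$. By linearity and continuity, $F'(-x_0)$ is the identity on $\MM$. Moreover, $x_0=\sum_ia_i\,\partial h_\theta/\partial a_i\in\TT$. Lemma~\ref{le:lower} now gives the lower bound in \eqref{eq:sandwich}. When $M<\infty$, the projection of $y$ onto $\MM$ gives the upper bound.

To prove \eqref{eq:exact}, we move the center of the expansion to the origin. The map which takes $f$ to
\[
x\mapsto e^{\langle x,x_0\rangle-\lambda/2}f(x-x_0)
\]
is unitary for $\|\cdot\|_\sigma$. Indeed, the functions $k_\xi=\exp\langle\cdot,\xi\rangle$ with $\xi\in\HH$ span a dense subspace and have inner products $\exp\langle\xi,\xi'\rangle$. The map sends $k_\xi$ to $e^{-\lambda/2-\langle x_0,\xi\rangle}k_{x_0+\xi}$, which preserves these inner products.

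Apply this map to each component of $x_0+F$. Since $F(0)=0$ for admissible $F$, we find that $B(x_0)+\lambda$ is the infimum of $\|\tilde F\|_\sigma^2$ subject to
\[
\tilde F(x)=e^{\langle x,x_0\rangle-\lambda/2}\,x,\qquad x\in\XX .
\]
Replacing $x$ by $cx$ as above shows that this constraint holds separately in each degree. Take the basis $\{v_k\}$ to be real. In degree $d+1$, the tensor of the $k$th component of $\tilde F$ must have the same inner products with all $x^{\otimes(d+1)}$, $x\in\XX$, as
\[
\frac{e^{-\lambda/2}\lambda^{d/2}}{d!}\;v_k\otimes u^{\otimes d}.
\]
The smallest such tensor is the image of this one under $P_{d+1}$. Multiplying its squared norm by $(d+1)!$ and summing over $k$ and $d$ gives \eqref{eq:exact}.
\end{proof}

Consider, for example, the stream \eqref{eq:stream} with any open parameter set. Then $\MM$ contains the shifts of $g$ by all delays in some interval. Suppose these span a finite-dimensional space, and pass to a subinterval on which the dimension is minimal. The resulting span is invariant under small shifts, hence under all shifts, so $g$ is a trigonometric polynomial. Consequently, \emph{if $g$ has infinitely many nonzero Fourier coefficients, then $B(x_0)=\infty$ at every SNR}. This is the case for every pulse which vanishes on an interval. For such models, the estimators to which \eqref{eq:crb} refers all have infinite MSE.

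\section{Application: Channel Estimation}\label{se:app}

We now specialize to the stream \eqref{eq:stream}, with all amplitudes and delays allowed.

\subsection{A Single Pulse}

Regard $p_k=|\tilde g_k|^2/\|g\|^2$ as a probability distribution on $\ZZ$, with convolution powers $p^{*d}$. Define
\begin{equation}\label{eq:chi}
\chi_{d+1}^2=\sum_{k,m}\frac{p_k\,p^{*d}(m-k)^2}{p^{*(d+1)}(m)}-1,
\end{equation}
with $0/0=0$. If $\xi_1,\xi_2,\ldots$ are independent with law $p$ and $S_d=\xi_1+\cdots+\xi_d$, then $\chi_d^2$ is the chi-squared dependence between $\xi_1$ and $S_d$.

\begin{theorem}\label{th:single}
Let $L=1$, and let $D$ be a Poisson variable with mean $\lambda$. For every pulse shape,
\[
B(x_0)=\sigma^2\Big(1+\EE\big[(D+1)\,\chi_{D+1}^2\big]\Big).
\]
\end{theorem}

\begin{proof}
Let $\varphi_k(t)=e^{2\pi\ii kt}$ and write $u=\sum_kc_k\varphi_k$, so that $|c_k|^2=p_k$. Then $u(\cdot-t)^{\otimes d}=\sum_me^{-2\pi\ii mt}w_{d,m}$, where
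\[
w_{d,m}=\sum_{k_1+\cdots+k_d=m}c_{k_1}\varphi_{k_1}\otimes\cdots\otimes c_{k_d}\varphi_{k_d}.
\]
The tensors $w_{d,m}$ are orthogonal and have squared norms $p^{*d}(m)$. By Fourier inversion in $t$, they span the range of $P_d$. Since
\[
|\langle\varphi_k\otimes u^{\otimes d},w_{d+1,m}\rangle|^2=p_k\,p^{*d}(m-k)^2,
\]
we obtain $\tau_{d+1}=1+\chi_{d+1}^2$. Substitute this into \eqref{eq:exact}.
\end{proof}

\subsection{Effect of the Pulse Shape}

From now on, pulses are limited to the frequencies $|k|\le n$, and $N=2n+1$. Theorem~\ref{th:single} reveals two different behaviors.

\begin{corollary}\label{co:shape}
Let $L=1$.
\begin{enumerate}
\item If $|\tilde g_k|$ is constant for $|k|\le n$, with $n\ge1$, then at every SNR
\[
2+(N-2)e^{-\lambda}\le B(x_0)/\sigma^2\le 3+(N-3)e^{-\lambda}.
\]
\item Let $g$ be a fixed pulse with $p_k\sim c|k|^{-\alpha}$, where $c>0$ and $\alpha>3$, and let $R(t)=\sum_kp_ke^{2\pi\ii kt}$. Truncate $g$ to $|k|\le n$ and keep $\lambda$ fixed. Then
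\[
\liminf_{n\to\infty}\frac{B(x_0)}{N\sigma^2}\ge\int_0^1e^{-\lambda(1-R(t)^2)}dt\ge\frac{c'}{\sqrt{1+\lambda}},
\]
where $c'>0$ depends only on $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) The lower bound is \eqref{eq:sandwich}. From \eqref{eq:chi}, $\chi_1^2=N-1$ and $\chi_2^2=1-1/N$. The number $\chi_d^2$ is the squared Hilbert--Schmidt norm of $f(\xi_1)\mapsto\EE[f(\xi_1)\mid S_d]$ on centered functions. For $d\ge2$, this map factors through conditioning on $S_2$. By \cite{dks}, the maximal correlation of $S_2$ and $S_d$ is $\sqrt{2/d}$. Hence $d\chi_d^2\le2\chi_2^2<2$, and the upper bound follows.

2) Splitting the convolution according to its largest summand gives $p^{*(d+1)}(k+j)/p_k\to d+1$ as $|k|\to\infty$, for fixed $d$ and $j$. Let $q$ be the truncated distribution, so that $q_k=p_k/Z_n$ for $|k|\le n$, with $Z_n\to1$. Then $q^{*d}\to p^{*d}$ pointwise and $q^{*(d+1)}\le Z_n^{-d-1}p^{*(d+1)}$. Use \eqref{eq:chi} for $q$, with $m=k+j$, and sum over $k$ first. Fatou's lemma gives
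\[
\liminf_{n\to\infty}\frac{(d+1)(1+\chi^2_{d+1})}{N}\ge\sum_jp^{*d}(j)^2=\int_0^1R(t)^{2d}dt .
\]
Averaging over $D$, again by Fatou's lemma, gives the first inequality. The second follows from $1-R(t)^2\le Ct^2$, which holds since $\alpha>3$.
\end{proof}

Thus the cost per Fourier coefficient decays exponentially in the SNR for a flat spectrum, but at best polynomially for a power-law spectrum.

\subsection{Several Pulses with Arbitrary Spacing}

Fix a continuous, nowhere vanishing function $G:[-1,1]\to\CC$ with $G(-s)=\overline{G(s)}$. Consider the pulses
\begin{equation}\label{eq:profile}
\tilde g_k=G(k/n)\ \text{ for }|k|\le n,\qquad \tilde g_k=0\ \text{ otherwise}.
\end{equation}
The choice $G=1$ is the ideal low-pass pulse. Since $g$ is a trigonometric polynomial, $g(\cdot-t)$ is defined for complex $t$. Let
\begin{equation}\label{eq:delta}
\delta=\inf_{a_\ell',\,t_\ell'\in\CC}\Big\|x_0-\sum_{\ell=1}^{L-1}a_\ell'\,g(\cdot-t_\ell')\Big\|,\qquad\gamma=\frac{\delta^2}{\sigma^2}.
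\end{equation}

\begin{theorem}\label{th:main}
Fix $L\ge1$, $G$ and $\eta\in(0,1)$. There exist $C$ and $n_0$ such that, for all $n\ge n_0$, all streams $x_0$ of the form \eqref{eq:stream}, \eqref{eq:profile}, and all $\sigma>0$,
\begin{equation}\label{eq:main}
2L+(N-2L-1)e^{-\gamma}\ \le\ \frac{B(x_0)}{\sigma^2}\ \le\ 2L+\frac C\gamma+CNe^{-(1-\eta)\gamma}.
\end{equation}
\end{theorem}

The constants do not depend on the delays or the amplitudes. Since $\eta$ is arbitrary and $B(x_0)\le N\sigma^2$, the theorem has the following consequences as $N\to\infty$:
\begin{itemize}
\item If $\gamma\ge(1+\varepsilon)\log N$ for a fixed $\varepsilon>0$, then $B(x_0)/\sigma^2\to2L$, which is the CRB.
\item If $\gamma/\log N\to\beta\in[0,1]$, then $B(x_0)/\sigma^2=N^{1-\beta+o(1)}$.
\end{itemize}
By the second part of Corollary~\ref{co:shape}, the upper bound in \eqref{eq:main} fails for truncations of a fixed power-law pulse, even when $L=1$. Some condition such as \eqref{eq:profile} is therefore needed.

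The upper bound has a geometric explanation. A stream of $L$ pulses has a Hankel matrix of rank $L$, as in annihilating-filter methods \cite{vetterli}. Wherever an $L\times L$ minor of this matrix is nonzero, the whole signal is a rational function of a few of its linear measurements, and this function amplifies noise very little. We show that these minors have no common zero in a ball around $x_0$ of radius almost $\delta$. On that ball, they can be combined into a single convergent power series. Truncating the series near degree $\gamma$, and using the raw data for the remainder, gives an exactly unbiased estimator.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is proved in Appendix~\ref{ap:upper}. For the lower bound, let $F$ be admissible. Both sides of $F(h_\theta-x_0)=h_\theta-x_0$ are entire in $\theta$, so this identity holds on $\CC^{2L}$. Let $\xi$ be any stream of $L-1$ pulses with complex parameters. Add the pulse $a\,g(\cdot-t)$ and differentiate at $a=0$. This gives $F'(\xi-x_0)\,g(\cdot-t)=g(\cdot-t)$ for every $t$. These shifts span $\MM$, which has dimension $N$. Apply Lemma~\ref{le:lower} with $e_*=\xi-x_0$, and optimize over $\xi$.
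\end{proof}

For separated pulses, the threshold takes a familiar form. The proof is given in Appendix~\ref{ap:sep}.

\begin{proposition}\label{pr:sep}
Fix $L$ and $G$. If $n\to\infty$ and $n\,\dist(t_\ell-t_j,\ZZ)\to\infty$ for all $\ell\ne j$, then
\[
\delta^2=(1+o(1))\min_\ell a_\ell^2\|g\|^2,
\]
uniformly in the amplitudes.
\end{proposition}

\section{Conclusion}

We have determined the smallest MSE of unbiased estimation for unions of subspaces in continuous-time white noise. The bound $K\sigma^2$ is exact only when the model spans $K$ dimensions, and the true value is infinite for streams of time-limited pulses. For the bandlimited pulses \eqref{eq:profile}, the bound becomes accurate at the threshold $\delta^2=\sigma^2\log N$, whatever the spacing of the pulses.

These results have limits. They do not constrain biased estimators, which are the only option when $M=\infty$. As is usual for the Barankin bound, the estimators which approach $B(x_0)$ depend on $x_0$. The constants in Theorem~\ref{th:main} come from a compactness argument and are not explicit. Finally, \eqref{eq:main} identifies the exponent of the term $Ne^{-\gamma}$ but not its prefactor. We have evaluated the prefactor only for a single pulse with a flat spectrum.

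\appendices

\section{Proof of the Upper Bound in Theorem~\ref{th:main}}\label{ap:upper}

\subsection{Coordinates and a Reduction}

Identify $x\in\MM_\CC$ with $(x_k)_{k=0}^{2n}$, where $x_k$ is the Fourier coefficient of index $k-n$ divided by $G(k/n-1)$. To avoid a clash with $x_0$, we denote the true signal by $x^\circ$ in the appendices. We have
\[
\|x\|^2=\sum_kW(k/n)|x_k|^2,\qquad W(s)=|G(s-1)|^2,
\]
and this norm is uniformly equivalent to $\|x\|_2$. Streams with complex parameters become sums $\sum_\ell b_\ell z_\ell^k$, with nodes $z_\ell=e^{-2\pi\ii t_\ell}$. The nodes of $x^\circ$ lie on the unit circle.

Let $Y$ be the closure of the set of such sums with $L-1$ terms, so that $\delta=\dist(x^\circ,Y)$. Every sequence which obeys a monic linear recurrence of order at most $L-1$ belongs to $Y$, as is seen by perturbing the characteristic roots to be distinct and nonzero. Define the symmetric Hankel matrix
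\[
H(x)=n^{-1/2}(x_{i+j})_{i,j=0}^n .
\]
Then $\|H(x)\|_F\le C\|x\|$. For large $n$, the rank of $H$ is $L$ on $\XX$ and at most $L-1$ on $Y$. Thus $\delta>0$, and we scale so that $\delta=1$.

It suffices to show that every sequence of signals $x^\circ$ with $n\to\infty$ has a subsequence on which the upper bound holds for all $\sigma$ with a single constant. Indeed, if the theorem failed, there would be counterexamples with $n\to\infty$ and $C\to\infty$. Below, all limits are taken as $n\to\infty$. Constants may depend on the subsequence, but not on $n$ or $\sigma$. Note that $\|x^\circ\|$ may be unbounded.

\subsection{Clusters and Profiles}

After passing to a subsequence, the nodes of $x^\circ$ fall into clusters $c$ with centers $\zeta_c$ on the unit circle. For $\ell\in c$ we have $z_\ell=\zeta_ce^{\ii\omega_\ell/n}$ with $\omega_\ell$ convergent, and $n|\zeta_c-\zeta_{c'}|\to\infty$ for $c\ne c'$. For a continuous function $f$, define the sequences
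\[
[f]_c=\big(n^{-1/2}\zeta_c^{k}f(k/n)\big)_k,\qquad [f]^c=\big(n^{-1/2}\zeta_c^{-k}f(k/n)\big)_k .
\]
The range of $k$ will be clear from the context. On any fixed bounded interval $I$,
\begin{equation}\label{eq:orth}
\sum_{k/n\in I}([f_1]^c)_k\,([f_2]_{c'})_k\to\begin{cases}\int_If_1f_2,&c=c',\\0,&c\ne c'.\end{cases}
\end{equation}
The first case is a Riemann sum. The second follows by summation by parts for smooth functions, and then by uniform approximation.

Let $q=(q_c)$ be monic polynomials of fixed degrees whose coefficients converge. Write $E(q)$ for the shift-invariant space of two-sided sequences $\sum_c[f_c]_c$ with $q_c(\partial)f_c=0$, where $\partial$ is differentiation. Choose the basis given by unit initial conditions at $0$. These solutions converge locally uniformly to a basis for the limiting equations, and they are bounded by $Ce^{\kappa|s|}$ for some $\kappa$. By \eqref{eq:orth}, the Gram matrix of this basis on $0\le k\le n$ has a positive definite limit. Hence
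\begin{equation}\label{eq:sup}
|\phi_k|\le Cn^{-1/2}e^{\kappa|k|/n}\Big(\sum_{i=0}^n|\phi_i|^2\Big)^{1/2},\qquad \phi\in E(q),\ k\in\ZZ .
\end{equation}

Put $p_c(s)=\prod_{\ell\in c}(s-\ii\omega_\ell)$. Then $E(p)$ is spanned by the sequences $z_\ell^k$, and $\TT_\CC$ is the restriction of $E(p^2)$ to $0\le k\le2n$. For $m\ge0$, let $\Pi_m$ be the projection of $\CC^{n+1}$ onto the restriction of $E(s^mp)$. These spaces increase with $m$. They contain $E(p)$, as well as $[f]_c$ for all polynomials $f$ of degree less than $m$. In particular, $\Pi_mH(x^\circ)\Pi_m^T=H(x^\circ)$.

Now let $e=e(n)\in\CC^N$ be a bounded sequence. The step functions equal to $\sqrt n\,\zeta_c^{-k}e_k$ on $[k/n,(k+1)/n)$ are bounded in $L_2$. Along a subsequence, they converge weakly to functions $e^c\in L_2[0,2]$, which we call the \emph{profiles} of $e$. Testing $e$ against $\sum_c[f_c]_c$ and using \eqref{eq:orth} gives
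\begin{equation}\label{eq:bessel}
\sum_c\int_0^2W|e^c|^2\le\liminf\|e\|^2 .
\end{equation}
Moreover, for continuous $f$ on $[0,1]$,
\begin{equation}\label{eq:hank}
\big\|H(e)[f]^c-[\KK_cf]_c\big\|_2\to0,\qquad(\KK_cf)(s)=\int_0^1e^c(s+t)f(t)\,dt .
\end{equation}
To see this, multiply the $i$th entry of $H(e)[f]^c$ by $\sqrt n\,\zeta_c^{-i}$. Up to a uniform $o(1)$, the result is the integral of the step function against a translate of $f1_{[0,1]}$. These translates form a compact subset of $L_2$, on which weak convergence is uniform.

\subsection{Three Lemmas}

We use the theorem of Adamyan, Arov and Krein \cite{aak}: for every compact Hankel operator $\Gamma$ on $\ell_2$, there is a Hankel operator $\Gamma'$ of rank at most $L-1$ with $\|\Gamma-\Gamma'\|=s_L(\Gamma)$. Its use for approximating exponential sums is discussed in \cite{plonka}.

\begin{lemma}\label{le:aak}
For $q$ as above and $x\in E(q)$, we have $\dist(x,Y)\le C\,s_L(H(x))$.
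\end{lemma}

\begin{proof}
Let $\varrho=e^{-(\kappa+1)/n}$ and $\Gamma=n^{-1/2}(\varrho^{i+j}x_{i+j-n})_{i,j\ge0}$. By \eqref{eq:sup}, the maps taking $(\phi_i)_{i=0}^n$ to $(\varrho^i\phi_{i-n})_{i\ge0}$ and to $(\varrho^i\phi_i)_{i\ge0}$ are uniformly bounded from $E(q)$ to $\ell_2$. The array $(x_{i+j})$ belongs to $E(q)\otimes E(q)$, so $\Gamma$ is obtained by applying these maps on the two sides of $H(x)$. Thus $\Gamma$ has bounded rank, and $s_L(\Gamma)\le Cs_L(H(x))$.

Write the approximant as $\Gamma'=n^{-1/2}(\varrho^{i+j}x'_{i+j-n})$. Its first $L$ rows are linearly dependent, so $(x'_k)_{k=0}^{2n}\in Y$. Each index $0\le k\le2n$ occurs more than $n$ times in these matrices, with $\varrho^{k+n}$ bounded below. Therefore $\|x-x'\|\le C\|\Gamma-\Gamma'\|_F$. Since $\Gamma-\Gamma'$ has bounded rank, this is at most $Cs_L(\Gamma)$.
\end{proof}

The next lemma shows that a compression of bounded rank detects the full distance to $Y$.

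\begin{lemma}\label{le:rank}
For each $r<1$, there exist $m$ and $c_0>0$ such that, for all large $n$,
\[
s_L\big(\Pi_mH(x^\circ+e)\Pi_m^T\big)\ge c_0\quad\text{whenever }\|e\|\le r .
\]
\end{lemma}

\begin{proof}
Suppose not. Since the projections are nested, a diagonal choice gives a subsequence and vectors $\|e\|\le r$ such that
\begin{equation}\label{eq:small}
s_L\big(\Pi_mH(x^\circ+e)\Pi_m^T\big)\to0\quad\text{for every fixed }m .
\end{equation}
We may assume that $e$ has profiles $e^c$. As $H(x^\circ)$ has rank $L$, it follows that $s_{2L}(\Pi_mH(e)\Pi_m^T)\to0$. By \eqref{eq:orth} and \eqref{eq:hank}, the form $\int f_1\KK_cf_2$ has rank less than $2L$ on polynomials. By density, $\KK_c$ has rank less than $2L$.

We claim that $e^c$ is an exponential polynomial; this is a version of Kronecker's theorem. Let $\psi_\epsilon$ be a smooth approximate identity at a point $t_0\in(0,1)$. The $2L$ functions
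\[
\KK_c\partial^j\psi_\epsilon=(-\partial)^j\KK_c\psi_\epsilon,\qquad0\le j<2L,
\]
are linearly dependent. Normalize the coefficients of the relation and let $\epsilon\to0$ along a subsequence. We find that $e^c$ satisfies a nontrivial constant-coefficient differential equation on $(t_0,t_0+1)$, in the sense of distributions. These intervals overlap and cover $(0,2)$, which proves the claim.

Put $e'=\sum_c[e^c]_c$ and $x=x^\circ+e'$. Then $e'$ has the same profiles as $e$, and $\limsup\|e'\|\le r$ by \eqref{eq:orth} and \eqref{eq:bessel}. For each $m$,
\[
s_L(H(x))\le s_L\big(\Pi_mH(x^\circ+e)\Pi_m^T\big)+\|\Pi_mH(e-e')\Pi_m^T\|+\|H(e')-\Pi_mH(e')\Pi_m^T\| .
\]
The first term tends to zero by \eqref{eq:small}. The second tends to zero by \eqref{eq:hank}, since $e-e'$ has zero profiles. As for the third, $H(e')$ is a fixed finite sum of matrices $[f_1]_c[f_2]_c^T$ with $f_1,f_2$ smooth. By polynomial approximation, its upper limit tends to zero as $m\to\infty$. Hence $s_L(H(x))\to0$.

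Finally, $x\in E(q)$, where $q_c$ is $p_c$ times a fixed polynomial annihilating $e^c$. Lemma~\ref{le:aak} gives $\dist(x,Y)\to0$. Thus $1=\delta\le r+o(1)$, a contradiction.
\end{proof}

Let $P=I-\Pi_0$, so that $PH(x^\circ)=H(x^\circ)P^T=0$. Let $Q$ be the projection of $\MM_\CC$ onto $\TT_\CC^\perp$, with respect to the signal norm. Equip matrices with the Hilbert norm
\[
\|A\|_*^2=\|A\|_F^2+n\sum_{k=0}^{2n}|A_{\lfloor k/2\rfloor,\lceil k/2\rceil}|^2 .
\]

\begin{lemma}\label{le:normal}
For all large $n$, there is a linear map $\Lambda$ from matrices to $\TT_\CC^\perp$ such that
\[
\|\Lambda A\|\le C\|A\|_*\qquad\text{and}\qquad Qe=\Lambda\big(PH(e)P^T\big)\quad\text{for all }e .
\]
\end{lemma}

\begin{proof}
The identity $(i+j)z^{i+j}=(iz^i)z^j+z^i(jz^j)$ shows that $PH(e)P^T=0$ for $e\in\TT_\CC$. It therefore suffices to prove that $\|e\|\le C\|PH(e)P^T\|_*$ on $\TT_\CC^\perp$. Otherwise, along a subsequence, there are unit vectors $e\perp\TT_\CC$ with profiles $e^c$ and $\|PH(e)P^T\|_*\to0$.

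Let $\bar p_c$ denote the limit of the polynomial $p_c$. Take smooth $\psi_1,\psi_2$ with compact support in $(0,1)$, and put $f_i=\bar p_c(-\partial)\psi_i$. Integration by parts and \eqref{eq:orth} give $\Pi_0^T[f_i]^c\to0$. Then \eqref{eq:hank} yields
\[
\iint e^c(s+t)f_1(s)f_2(t)\,ds\,dt=0 .
\]
Letting $\psi_2$ approach point masses, we obtain $\bar p_c(\partial)^2e^c=0$ on $(0,2)$. On the other hand, $e\perp\TT_\CC$ implies in the limit that $e^c$ is orthogonal, with weight $W$, to every solution of this equation. Hence $e^c=0$ for all $c$.

By \eqref{eq:hank} and symmetry, $\|\Pi_0H(e)\|_F=\|H(e)\Pi_0^T\|_F\to0$. Now
\[
H(e)-PH(e)P^T=\Pi_0H(e)+PH(e)\Pi_0^T .
\]
The first matrix on the right has its columns in $E(p)$, and the second has its rows in $E(p)$. For such matrices, \eqref{eq:sup} gives $\|A\|_*\le C\|A\|_F$. It follows that $\|H(e)\|_*\to0$. This is impossible, since $\|H(e)\|_*\ge\|e\|_2$.
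\end{proof}

\subsection{Construction of the Estimator}

Let $r^2=1-\eta/2$, and take $m$ from Lemma~\ref{le:rank}.

\emph{Step 1: Normalized minors.} Let $U$ have orthonormal columns spanning the range of $\Pi_m^T$. Define
\[
A(e)=U^TH(x^\circ+e)U,\qquad V=\big(I+A(0)^*A(0)\big)^{-1/2}.
\]
The matrix $A(e)V$ has fixed size. It is affine in $e$, with bounded coefficients, because $\|V\|\le1$ and $\|A(0)V\|\le1$.

If $\|e\|\le r$, Lemma~\ref{le:rank} provides an $L$-dimensional space of vectors $v$ with $\|A(e)v\|_2\ge c_0\|v\|_2$. On this space,
\[
\|V^{-1}v\|_2\le\|v\|_2+\|A(0)v\|_2\le C\|v\|_2+\|A(e)v\|_2\le C\|A(e)v\|_2 .
\]
Thus $s_L(A(e)V)\ge1/C$. By the Cauchy--Binet formula, the $L\times L$ minors $\Delta_\nu(e)$ of $A(e)V$ satisfy
\begin{equation}\label{eq:nozero}
\sum_\nu|\Delta_\nu(e)|^2\ge1/C,\qquad\|e\|\le r .
\end{equation}
Each minor has the form $\Delta_\nu(e)=\det(\Phi_\nu^TH(x^\circ+e)\Psi_\nu)$, where $\Phi_\nu$ and $\Psi_\nu$ have $L$ columns, each of norm at most $1$.

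\emph{Step 2: An identity on the model.} Every matrix $A$ of rank at most $L$ satisfies
\[
\det(\Phi^TA\Psi)\,A=A\Psi\,\adj(\Phi^TA\Psi)\,\Phi^TA,
\]
as follows by writing $A$ as a product with inner dimension $L$. Apply this to $H(x^\circ+e)$, multiply by $P$ and $P^T$, and use Lemma~\ref{le:normal}. We obtain
\begin{equation}\label{eq:model}
\Delta_\nu(e)\,Qe=\Lambda S_\nu(e),\qquad e\in\XX-x^\circ,
\end{equation}
where
\[
S_\nu(e)=PH(e)\Psi_\nu\,\adj\big(\Phi_\nu^TH(x^\circ+e)\Psi_\nu\big)\,\Phi_\nu^TH(e)P^T .
\]
The polynomial $S_\nu$ has terms only in degrees $2$ to $L+1$.

We next bound these terms. By \eqref{eq:sup}, the entries of $\Pi_0$ are $O(1/n)$, so the rows of $P$ have bounded $\ell_1$ norm. An entry of $PH(e)\Psi_\nu$ is a linear form in $e$ whose coefficients are $n^{-1/2}$ times the convolution of a row of $P$ with a column of $\Psi_\nu$. By Young's inequality, this form has norm $O(n^{-1/2})$. The same holds for the entries of $\Phi_\nu^TH(e)P^T$, and the adjugate has bounded coefficients. Thus every homogeneous part of every entry of $S_\nu$ has norm $O(1/n)$. Summing over the entries as in the definition of $\|\cdot\|_*$, we conclude that
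\begin{equation}\label{eq:hs}
|(\Lambda S_\nu)_d|\le C\quad\text{for all }d .
\end{equation}
The essential point is that no factor of $N$ appears here.

\emph{Step 3: A B\'ezout identity.} The minors depend on $e$ only through its projection onto a subspace of bounded dimension. Choose orthonormal coordinates on this subspace. After passing to a subsequence, the dimension is fixed and each $\Delta_\nu$ converges to a polynomial $\Delta_\nu^\infty$. By \eqref{eq:nozero}, the limits have no common zero in the closed ball of radius $r$.

Consider the commutative Banach algebra of power series in these coordinates, with norm $\sum_dr^d|f_d|$. A character of this algebra has norm one, so on linear forms it is evaluation at a point of the closed ball. Since polynomials are dense, it is evaluation at that point on the whole algebra. The $\Delta_\nu^\infty$ therefore lie in no common maximal ideal, and $\sum_\nu f_\nu^\infty\Delta_\nu^\infty=1$ for some elements $f_\nu^\infty$. For large $n$, the element $\sum_\nu f_\nu^\infty\Delta_\nu$ is within $1/2$ of $1$, and we may divide by it. This gives series $f_\nu$ with
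\begin{equation}\label{eq:bezout}
\sum_\nu f_\nu\Delta_\nu=1,\qquad\sum_dr^d|f_{\nu,d}|\le C .
\end{equation}

\emph{Step 4: Truncation.} Put $\mu=r^2/\sigma^2=(1-\eta/2)\gamma$. If $\mu<L+1$, the desired bound follows from $B(x^\circ)\le N\sigma^2$ by enlarging $C$. Otherwise, let $J=\lfloor\mu\rfloor-L-1$, and let $f_\nu^J$ be the truncation of $f_\nu$ to degrees at most $J$. Define
\[
Z=1-\sum_\nu f_\nu^J\Delta_\nu,\qquad S=\sum_\nu f_\nu^J\,\Lambda S_\nu,\qquad F(e)=(I-Q)e+Z(e)Qe+S(e),
\]
and extend $F$ to $\HH_\CC$ by first projecting onto $\MM_\CC$. By \eqref{eq:model}, $S(e)=(1-Z(e))Qe$ on $\XX-x^\circ$. Hence $F$ is admissible.

By \eqref{eq:bezout}, $Z=\sum_\nu(f_\nu-f_\nu^J)\Delta_\nu$. Thus $Z$ has terms only in degrees $J+1$ to $J+L$, and $|Z_d|\le Cr^{-d}$. By \eqref{eq:hs} and \eqref{eq:bezout}, $S$ has terms only in degrees $2$ to $\lfloor\mu\rfloor$, and $|S_d|\le Cr^{-d}$. The first term of $F$ takes values in $\TT_\CC$ and has squared norm $2L\sigma^2$. The other two take values in $\TT_\CC^\perp$, and $|Q|^2\le N$. Therefore
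\[
\|F\|_\sigma^2\le2L\sigma^2+CN\sum_{d=\lfloor\mu\rfloor-L+1}^{\lfloor\mu\rfloor}\frac{d!}{\mu^d}+C\sum_{d=2}^{\lfloor\mu\rfloor}\frac{d!}{\mu^d}.
\]
By Stirling's formula, the first sum is at most $C\sqrt\mu\,e^{-\mu}$. The terms of the second sum are nonincreasing, so it is at most $2\mu^{-2}+\mu\cdot6\mu^{-3}=8\mu^{-2}$. Dividing by $\sigma^2=1/\gamma$ and using Lemma~\ref{le:fock}, we obtain
\[
\frac{B(x^\circ)}{\sigma^2}\le2L+\frac C\gamma+CN\gamma^{3/2}e^{-(1-\eta/2)\gamma}.
\]
Since $\gamma^{3/2}e^{-\eta\gamma/2}$ is bounded, this proves the upper bound in \eqref{eq:main}.\hfill$\square$

\section{Proof of Proposition~\ref{pr:sep}}\label{ap:sep}

We keep the notation of Appendix~\ref{ap:upper}, but scale so that the weakest pulse has norm $1$. Deleting this pulse shows that $\delta\le1$. Suppose that, along a subsequence, $x^\circ+e\in Y$ with $\|e\|\le r<1$.

Each node forms its own cluster, so $x^\circ=\sum_\ell b_\ell[1]_\ell$ and $H(x^\circ)=\sum_\ell b_\ell[1]_\ell[1]_\ell^T$. Every pulse has norm at least $1$, and hence $|b_\ell|^{-2}\le\int_0^2W+o(1)$. We may assume that $1/b_\ell\to\beta_\ell$ and that $e$ has profiles $e^\ell$. By \eqref{eq:bessel},
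\[
\int_0^2W|\beta_\ell e^\ell|^2\le r^2\int_0^2W,
\]
so $1+\beta_\ell e^\ell$ is not the zero function. Choose continuous functions $f_\ell,k_\ell$ on $[0,1]$ with
\[
d_\ell=\iint\big(1+\beta_\ell e^\ell(s+t)\big)f_\ell(s)k_\ell(t)\,ds\,dt\ne0 .
\]
By \eqref{eq:orth}, there are vectors $u_\ell=[f_\ell]^\ell+o(1)$ and $v_\ell=[k_\ell]^\ell+o(1)$ with $u_\ell^T[1]_j=v_\ell^T[1]_j=0$ for all $j\ne\ell$. By \eqref{eq:hank}, the $L\times L$ matrix with entries $b_\ell^{-1}u_\ell^TH(x^\circ+e)v_j$ converges to $\operatorname{diag}(d_1,\ldots,d_L)$, which is invertible. But $H(x^\circ+e)$ has rank at most $L-1$. This contradiction shows that $\delta\to1$.\hfill$\square$

\end{document}
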